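\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\card}[1]{\lvert{#1}\rvert}
\newcommand{\nset}[1]{[{#1}]}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Equal $k$-decks and unequal maximum degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least order of two graphs that have the same $k$-deck and maximum degrees $k$ and $k-1$ is determined for every $k$, which answers a question of Kostochka and West.
It equals $2^{k-1}$ for $k \geq 5$, and it is attained by the even and odd halves of a twisted cube.
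As a consequence, the orders for which Manvel's theorem on degree lists can be improved by one vertex are completely described.
For maximum degrees $D$ and $k-1$, the least order is found asymptotically as $D$ grows.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Much of the work on graph reconstruction asks how large the pieces of a graph must be before they reveal a given feature of the whole.
The pieces considered here are the induced subgraphs on $k$ vertices.
Taken up to isomorphism and with multiplicity, they form the \emph{$k$-deck} of the graph.

The conjecture of Kelly~\cite{Kelly} and Ulam~\cite{Ulam} says that a graph on $n \geq 3$ vertices is determined by its $(n-1)$-deck.
Kelly also suggested deleting more than one vertex, and the study of smaller cards was begun by Manvel~\cite{Manvel}.
N\'ydl~\cite{Nydl} showed that no fixed proportion of the vertices, short of all of them, is enough to determine every graph.
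We refer to Kostochka and West~\cite{KW} for a survey.

The first feature that one tries to recover is the list of vertex degrees.
Manvel~\cite{Manvel} proved that the degree list of a graph of maximum degree $\Delta$ is determined by its $(\Delta+2)$-deck.
He also showed that the $(\Delta+1)$-deck may fail to determine even the maximum degree: for each $k$ he gave two forests of stars with the same $k$-deck and with maximum degrees $k$ and $k-1$.
These forests have $(k+2)2^{k-2}$ vertices.
In the other direction, Taylor~\cite{Taylor} and later Groenland, Johnston, Scott and Tan~\cite{GJST} recovered the degree list under assumptions on the order alone.
The latter authors showed that $k \geq \sqrt{2n \log (2n)}$ suffices, so any pair like Manvel's has order at least $k^{2-o(1)}$.

In this paper, we answer the following question of Kostochka and West~\cite[Section~2]{KW}:
What is the least $n$ for which there are two $n$-vertex graphs with the same $k$-deck and with maximum degrees $k$ and $k-1$?
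Denoting this number by $f(k)$, we prove that
\[
f(1) = 2, \quad f(2) = 4, \quad f(3) = 5, \quad f(4) = 10, \qquad f(k) = 2^{k-1} \text{ for } k \geq 5.
\]
It follows that, for $\Delta \geq 4$, the $(\Delta+1)$-deck determines the degree list of every $n$-vertex graph of maximum degree $\Delta$ if and only if $n < 2^\Delta$.

The lower bound is a short deduction from Manvel's method of counting stars.
The difficulty lies in attaining it.
The bound is the number of centres in one of Manvel's forests, so an extremal pair has no room for the leaves.
The centres must be joined to one another, in such a way that all subgraphs on $k$ vertices, and not only the stars, occur equally often in the two graphs.
We take the subsets of a $k$-element set as vertices and let each element of a subset supply one edge, leading to another subset of the same parity.
Playing the even subsets against the odd ones is a classical device, familiar from the work of Cai, F\"urer and Immerman~\cite{CFI}, and homomorphisms into graphs of their type have been counted by solving linear systems modulo $2$, notably by Roberson~\cite{Roberson}.
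In our graphs, such a count cancels at once for every connected graph on at most $k$ vertices except the cycle of length $k$.
A suitable choice of the edges disposes of this last case.

We also allow a larger gap between the maximum degrees.
For fixed $k \geq 3$, the least order of a pair with the same $k$-deck and maximum degrees $D$ and $k-1$ turns out to be $2^{k-2}\binom{D}{k-1} + O(D^{k-2})$.
Here our answer is asymptotic and not exact.

The material is arranged as follows.
Section~\ref{sec:preliminaries} fixes the notation and translates the equality of decks into equalities of counts.
The extremal pairs are built in Section~\ref{sec:main}, and the lower bound is proved in Section~\ref{sec:positive}.
In Section~\ref{sec:classification}, we settle the small cases and determine all orders at which a pair exists.
Section~\ref{sec:further} deals with larger gaps.

\section{Preliminaries}
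\label{sec:preliminaries}

\subsection{General}

All graphs are finite and simple.
We write $\nset{k} := \{1, \dots, k\}$.
For $X, Y \subseteq \nset{k}$, the symmetric difference is denoted by $X + Y$, and $X(i)$ is $1$ if $i \in X$ and $0$ otherwise.
A set is \emph{even} or \emph{odd} according to its cardinality.
All congruences are modulo $2$.

The degree of a vertex $v$ is $d(v)$, the maximum degree of $G$ is $\Delta(G)$, and the number of vertices of degree $i$ in $G$ is $a_i(G)$.
The path and the cycle on $n$ vertices are $P_n$ and $C_n$, and $K_{1,j}$ is the star with $j$ edges; thus $K_{1,0} = K_1$.
The tree obtained by subdividing one edge of $K_{1,3}$ is $S_{2,1,1}$.
We write $G \sqcup H$ for a disjoint union and $tG$ for the disjoint union of $t$ copies of $G$.

The number of subgraphs of $G$ isomorphic to $F$, not necessarily induced, is $\sub(F,G)$.
The numbers of homomorphisms and of injective homomorphisms from $F$ to $G$ are $\hom(F,G)$ and $\inj(F,G)$.
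We have $\inj(F,G) = \card{\Aut F} \cdot \sub(F,G)$ and
\begin{equation}
\label{eq:quotients}
\hom(F,G) = \sum_\pi \inj(F/\pi, G),
\end{equation}
where $\pi$ runs over the partitions of $V(F)$ into independent sets and $F/\pi$ is the simple graph obtained by identifying the vertices of each part.

\subsection{Decks}

Whenever we compare $k$-decks, the graphs are assumed to have the same order $n \geq k$.
The next lemma is standard; it combines Kelly's counting argument~\cite{Kelly} with the identities found in~\cite[Chapter~5]{Lovasz}.

\begin{lemma}
\label{lem:counts}
For graphs $G$ and $H$ of order $n \geq k$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ and $H$ have the same $k$-deck.
\item[(b)] $\sub(F,G) = \sub(F,H)$ for every connected $F$ with at most $k$ vertices.
\item[(c)] $\hom(F,G) = \hom(F,H)$ for every connected $F$ with at most $k$ vertices.
\end{enumerate}
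\end{lemma}

\begin{proof}
A subgraph with $p \leq k$ vertices lies in exactly $\binom{n-p}{k-p}$ induced subgraphs on $k$ vertices, so (a) implies (b).
Quotients of connected graphs are connected, so (b) implies (c) by~\eqref{eq:quotients}.

Assume (c).
Since $\hom(F,\cdot)$ is multiplicative over the components of $F$, the equality holds for all $F$ with at most $k$ vertices.
By~\eqref{eq:quotients} and induction on the order of $F$, it also holds for $\inj$, and hence for $\sub$.
If $F$ has exactly $k$ vertices, then $\sub(F,G)$ is the sum of $\sub(F,F')$ over the members $F'$ of the $k$-deck of $G$.
Downward induction on the number of edges of $F$ now gives the multiplicity of $F$ in the deck, and (a) follows.
\end{proof}

\begin{remark}
\label{rem:union}
The counts in (b) are additive over disjoint unions.
Therefore $G$ and $H$ have the same $k$-deck if and only if $G \sqcup K$ and $H \sqcup K$ do, for any graph $K$.
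\end{remark}

\begin{definition}
For $D \geq k \geq 1$, let $f(k,D)$ be the least $n$ for which there are $n$-vertex graphs $G$ and $H$ with the same $k$-deck such that $\Delta(G) = D$ and $\Delta(H) = k-1$.
If there are no such graphs, the value is $\infty$.
We put $f(k) := f(k,k)$.
\end{definition}

\begin{example}
\label{ex:small}
The pairs $(K_2, 2K_1)$, $(P_3 \sqcup K_1, 2K_2)$ and $(S_{2,1,1}, C_4 \sqcup K_1)$ show that $f(1) \leq 2$, $f(2) \leq 4$ and $f(3) \leq 5$.
In the last pair, which is well known (see~\cite{KW}), each graph has four edges, four copies of $P_3$ and no triangle.
\end{example}

\begin{example}
\label{ex:four}
Let $G$ consist of two $5$-cycles sharing one vertex, together with an isolated vertex.
Let $H$ be obtained from a $5$-cycle by attaching a pendant edge to each of three vertices and a pendant path with two edges to a fourth.
Both graphs have girth $5$, so their connected subgraphs on at most four vertices are trees.
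Each has $10$ vertices, $10$ edges, $14$ copies of $P_3$, $4$ copies of $K_{1,3}$ and $18$ copies of $P_4$.
Since $\Delta(G) = 4$ and $\Delta(H) = 3$, we get $f(4) \leq 10$.
\end{example}

\subsection{The relationship between decks and degrees}

Manvel's star count~\cite{Manvel} will be used in the following form.

\begin{lemma}
\label{lem:moments}
If $G$ and $H$ have the same $k$-deck, then
\[
\sum_{v \in V(G)} p(d(v)) = \sum_{v \in V(H)} p(d(v))
\]
for every polynomial $p$ of degree at most $k-1$.
\end{lemma}

\begin{proof}
We have $\hom(K_{1,j},G) = \sum_v d(v)^j$.
Apply Lemma~\ref{lem:counts} for $0 \leq j \leq k-1$.
\end{proof}

\section{Graphs with nonreconstructible maximum degree}
\label{sec:main}

Throughout this section, $k \geq 5$.
We define one graph $\Gamma_k$ on the subsets of $\nset{k}$ in which no edge joins an even set to an odd set.
Its two halves will have different maximum degrees and the same $k$-deck.

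\subsection{The twisted cube}

\begin{definition}
Let $c_j := \{j, j+1\}$ for $j < k$, and let $c_k := \{k, 1\}$.
We list these sets in a new order $g_1, \dots, g_k$.
For $k = 5$, let
\[
(g_1, \dots, g_5) := (c_2, c_3, c_4, c_5, c_1).
\]
For $k \geq 6$, let
\[
(g_1, \dots, g_5) := (c_5, c_3, c_4, c_6, c_1), \qquad g_i := c_{i+1} \ \ (6 \leq i < k), \qquad g_k := c_2.
\]
For distinct $i, j \in \nset{k}$, let $s(i,j) \in \{0,1\}$ be the parity of $g_i(j) + g_j(i)$.
\end{definition}

Only the following properties of this list will be needed.

\begin{lemma}
\label{lem:frame}
The sets $g_1, \dots, g_k$ are distinct and even, and the following hold.
\begin{enumerate}
\item[(i)] $i \notin g_i$ for every $i \in \nset{k}$.
\item[(ii)] For $I \subseteq \nset{k}$, we have $\sum_{i \in I} g_i = \emptyset$ if and only if $I = \emptyset$ or $I = \nset{k}$.
\item[(iii)] $s(2,3) = 1$, and $s(2,j) = s(3,j)$ for every $j \notin \{2,3\}$.
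\end{enumerate}
\end{lemma}

\begin{proof}
Property (i) is read off from the definition.
The sets $g_i$ are the $k$ edges of a cycle, and a set of edges of a cycle covers each vertex an even number of times only if it is empty or contains all edges.
This gives (ii).

For (iii), let $w$ be the index with $g_w = \{2,3\}$; thus $w = 1$ if $k = 5$ and $w = k$ otherwise.
In both cases $g_2 = \{3,4\}$, $g_3 = \{4,5\}$ and $g_5 = \{1,2\}$.
The element $2$ lies only in $g_5$ and $g_w$, and the element $3$ lies only in $g_2$ and $g_w$.
Hence $s(2,3) = 1$.
For $j \notin \{2,3\}$, both $s(2,j)$ and $s(3,j)$ equal $1$ if $j \in \{4,5,w\}$ and $0$ otherwise.
\end{proof}

\begin{definition}
\label{def:cube}
The \emph{twisted cube} $\Gamma_k$ has the subsets of $\nset{k}$ as its vertices.
For each $X \subseteq \nset{k}$ and each $i \in X$, it has an edge with \emph{label} $i$ joining $X$ to $X + g_i$.
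Let $G_k$ be the subgraph induced by the sets with $\card{X} \equiv k$, and let $H_k$ be the subgraph induced by the sets with $\card{X} \equiv k-1$.
\end{definition}

\begin{remark}
\label{rem:degrees}
By Lemma~\ref{lem:frame}(i), $i \in X$ if and only if $i \in X + g_i$, so the rule produces the same edge from either end.
The sets $g_i$ are distinct and nonempty.
Hence $\Gamma_k$ is simple, each edge has one label, and the vertex $X$ has degree $\card{X}$.
\end{remark}

\begin{remark}
\label{rem:halves}
The sets $g_i$ are even, so $\Gamma_k = G_k \sqcup H_k$.
Each half has $2^{k-1}$ vertices.
Moreover, $\Delta(G_k) = k$ and $\Delta(H_k) = k-1$.
\end{remark}

\begin{example}
The graph $G_5$ is obtained from the wheel with five spokes by subdividing each spoke once and attaching a pendant edge to each new vertex.
The graph $H_5$ is obtained from $K_5$ by subdividing each edge of one Hamilton cycle twice and adding an isolated vertex.
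Both have girth $5$.
Table~\ref{table:five} lists their connected subgraphs on at most five vertices.
\end{example}

\begin{table}
\[
\begin{array}{c|ccccccccc}
F & K_1 & K_2 & P_3 & P_4 & K_{1,3} & P_5 & S_{2,1,1} & K_{1,4} & C_5 \\
\hline
\sub(F,G_5) = \sub(F,H_5) & 16 & 20 & 40 & 80 & 20 & 140 & 120 & 5 & 6
\end{array}
\]
\caption{Subgraph counts of $G_5$ and $H_5$.}
\label{table:five}
\end{table}

\subsection{Counting homomorphisms}

Let $F$ be a connected graph with a chosen vertex $r$.
We sort the homomorphisms from $F$ to $\Gamma_k$ by the labels that they put on the edges of $F$.

\begin{definition}
A map $\lambda \colon E(F) \to \nset{k}$ is \emph{admissible} if $\sum_{e \in E(C)} g_{\lambda(e)} = \emptyset$ for every cycle $C$ of $F$.
In this case, for $v \in V(F)$, let $P_\lambda(v)$ be the sum of the sets $g_{\lambda(e)}$ along a path from $r$ to $v$; by admissibility, the choice of the path is immaterial.
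Put
\[
S_\lambda := \{X \subseteq \nset{k} : \lambda(uv) \in X + P_\lambda(u) \text{ for every edge } uv \text{ of } F\},
\qquad
\sigma(\lambda) := \sum_{X \in S_\lambda} (-1)^{k - \card{X}}.
\]
By Lemma~\ref{lem:frame}(i), it does not matter which end of an edge is called $u$.
\end{definition}

\begin{lemma}
\label{lem:signedsum}
We have $\hom(F,G_k) - \hom(F,H_k) = \sum_\lambda \sigma(\lambda)$, where the sum is over the admissible maps.
If $\lambda$ is not surjective, then $\sigma(\lambda) = 0$.
\end{lemma}

\begin{proof}
Given a homomorphism $\phi \colon F \to \Gamma_k$, let $\lambda(uv)$ be the label of $\phi(u)\phi(v)$, and let $X := \phi(r)$.
Then $\lambda$ is admissible, $\phi(v) = X + P_\lambda(v)$ for all $v$, and $X \in S_\lambda$.
Conversely, every admissible $\lambda$ and every $X \in S_\lambda$ arise in this way from exactly one homomorphism.
Its image lies in $G_k$ if $\card{X} \equiv k$ and in $H_k$ otherwise.
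This proves the formula.

If $i$ is not a value of $\lambda$, then the conditions defining $S_\lambda$ do not involve $X(i)$.
The map $X \mapsto X + \{i\}$ then pairs off the terms of $\sigma(\lambda)$ with opposite signs.
\end{proof}

\begin{lemma}
\label{lem:onlycycle}
Assume that $F$ has at most $k$ vertices and that some admissible map $\lambda$ is surjective.
Then $F$ is a cycle of length $k$, and $\lambda$ is a bijection.
\end{lemma}

\begin{proof}
For a cycle $C$ of $F$, let $I(C)$ be the set of labels that occur on $C$ an odd number of times.
By Lemma~\ref{lem:frame}(ii), $I(C)$ is either $\emptyset$ or $\nset{k}$.

A spanning tree $T$ of $F$ has at most $k-1$ edges, so some label $i$ does not occur on $T$.
Take an edge of $F$ with label $i$, and let $C$ be the cycle that it closes with $T$.
The label $i$ occurs exactly once on $C$, so $I(C) = \nset{k}$.
As $C$ has at most $k$ edges, it passes through all vertices of $F$ and carries each label exactly once.

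Suppose that $C$ has a chord.
Together with an arc of $C$ having between $2$ and $k-2$ edges, the chord forms a cycle $C'$.
The labels on the arc are distinct, so $1 \leq \card{I(C')} \leq k-1$, which is impossible.
Therefore $F = C$.
\end{proof}

Only the cycle of length $k$ is left, and this is where property (iii) is used.

\begin{lemma}
\label{lem:cycle}
We have $\hom(C_k,G_k) = \hom(C_k,H_k)$.
\end{lemma}

\begin{proof}
Traverse $C_k$ from $r$ in a fixed direction.
A bijection $\lambda \colon E(C_k) \to \nset{k}$ is described by the linear order $\prec$ in which the labels are met.
Every such bijection is admissible, by Lemma~\ref{lem:frame}(ii).
The edge with label $i$ starts at a vertex $u$ with $P_\lambda(u) = \sum_{j \prec i} g_j$.
Hence $S_\lambda$ consists of a single set $X$, given by
\[
X(i) \equiv 1 + \sum_{j \prec i} g_j(i) \qquad (i \in \nset{k}).
\]
Consequently $\sigma(\lambda) = (-1)^{\nu(\prec)}$, where $\nu(\prec)$ is the sum of $g_j(i)$ over all pairs with $j \prec i$.

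Let $\prec'$ be obtained from $\prec$ by exchanging the positions of $2$ and $3$, and let $J$ be the set of labels lying strictly between them.
The pairs whose order is reversed are $\{2,3\}$ and the pairs $\{2,j\}$ and $\{3,j\}$ with $j \in J$.
Reversing a pair $\{i,j\}$ changes the parity of $\nu$ by $s(i,j)$.
By Lemma~\ref{lem:frame}(iii),
\[
\nu(\prec') - \nu(\prec) \equiv s(2,3) + \sum_{j \in J} \bigl( s(2,j) + s(3,j) \bigr) \equiv 1.
\]
The exchange is thus a sign-reversing involution on the bijections, and their contributions in Lemma~\ref{lem:signedsum} cancel.
No other map from $E(C_k)$ to $\nset{k}$ is surjective.
\end{proof}

\begin{proposition}
\label{prop:samedeck}
For every $k \geq 5$, the graphs $G_k$ and $H_k$ have the same $k$-deck.
\end{proposition}

\begin{proof}
Let $F$ be connected with at most $k$ vertices.
If $F$ is not a cycle of length $k$, then $\hom(F,G_k) = \hom(F,H_k)$ by Lemmas~\ref{lem:signedsum} and~\ref{lem:onlycycle}.
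Otherwise the same holds by Lemma~\ref{lem:cycle}.
Now apply Lemma~\ref{lem:counts}.
\end{proof}

\section{Reconstructible degree lists}
\label{sec:positive}

We turn to the positive side and show that the $k$-deck of a smaller graph cannot hide a vertex of degree $k$ or more.

For $0 \leq i \leq k-1$, let $L_i$ be the polynomial of degree $k-1$ that takes the value $1$ at $i$ and vanishes at the other points of $\{0, \dots, k-1\}$.
For an integer $D \geq k$, the product formula for $L_i$ gives
\begin{equation}
\label{eq:lagrange}
L_i(D) = (-1)^{k-1-i} \binom{D}{i} \binom{D-1-i}{k-1-i}.
\end{equation}

\begin{definition}
For $D \geq k \geq 1$, let
\[
N(k,D) := \frac{1}{2} \Bigl( 1 + \sum_{i=0}^{k-1} \binom{D}{i} \binom{D-1-i}{k-1-i} \Bigr).
\]
\end{definition}

\begin{remark}
\label{rem:N}
We have $N(k,k) = 2^{k-1}$, and $N(k,D)$ is nondecreasing in $D$.
\end{remark}

\begin{theorem}
\label{thm:lower}
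Let $G$ and $H$ be $n$-vertex graphs with the same $k$-deck, and assume that $\Delta(H) \leq k-1$.
Then
\[
\sum_{D \geq k} a_D(G) \, N(k,D) \leq n.
\]
If $n < 2^{k-1}$, then $G$ and $H$ have the same degree list.
\end{theorem}

\begin{proof}
Let $p := 1 + \sum_{i=0}^{k-1} (-1)^{k-1-i} L_i$.
Then $p(i) \in \{0,2\}$ for $0 \leq i \leq k-1$, and $p(D) = 2N(k,D)$ for $D \geq k$ by~\eqref{eq:lagrange}.
Lemma~\ref{lem:moments} yields
\[
2 \sum_{D \geq k} a_D(G) \, N(k,D) \leq \sum_{v \in V(G)} p(d(v)) = \sum_{v \in V(H)} p(d(v)) \leq 2n.
\]
If $n < 2^{k-1}$, then Remark~\ref{rem:N} forces $\Delta(G) \leq k-1$.
Applying Lemma~\ref{lem:moments} to each $L_i$, we obtain $a_i(G) = a_i(H)$ for all $i$.
\end{proof}

When no degree exceeds $k$, the two degree lists can differ in only one way.

\begin{lemma}
\label{lem:difference}
Let $G$ and $H$ be $n$-vertex graphs with the same $k$-deck and with maximum degree at most $k$, and let $t := a_k(G) - a_k(H)$.
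Then
\[
a_i(G) - a_i(H) = (-1)^{k-i} \binom{k}{i} t \qquad (0 \leq i \leq k).
\]
In particular, $n \geq 2^{k-1} \card{t}$.
\end{lemma}

\begin{proof}
For $i < k$, Lemma~\ref{lem:moments} applied to $L_i$ gives $a_i(G) - a_i(H) = -t L_i(k)$, and the formula follows from~\eqref{eq:lagrange}.
For the last claim, we may assume that $t \geq 0$ and sum the inequalities $a_i(G) \geq \binom{k}{i} t$ over all $i \equiv k$.
\end{proof}

\section{The exact threshold}
\label{sec:classification}

The results of Sections~\ref{sec:main} and~\ref{sec:positive} meet for $k \geq 5$.
For smaller $k$ the lower bound is not attained, and the only case that needs some care is $k = 4$.

\begin{proposition}
\label{prop:four}
We have $f(4) \geq 10$.
\end{proposition}

\begin{proof}
Suppose that $G$ and $H$ have $n \leq 9$ vertices, the same $4$-deck, and maximum degrees $4$ and $3$.
In Lemma~\ref{lem:difference} we must have $t = 1$ and $n \in \{8,9\}$.
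Thus $G$ has one vertex of degree $4$, six of degree $2$ and one of degree $0$, while $H$ has four vertices of degree $3$ and four of degree $1$.
If $n = 9$, then each graph has one further vertex, of the same degree in both.
That degree is even, because the degrees have an even sum, so it is $0$ or $2$.
If it is $0$, then Remark~\ref{rem:union} takes us back to $n = 8$.

Assume first that $n = 8$.
The component of $G$ containing the vertex of degree $4$ consists of two cycles through that vertex.
They use at least four of the six vertices of degree $2$, so there is no room for another cycle, and their lengths are $3$ and $5$, or $4$ and $4$.
In $H$, every cycle lies within the four vertices of degree $3$.
\begin{itemize}
\item
If the lengths are $3$ and $5$, then $G$ contains one triangle and two copies of the triangle with a pendant edge.
Then $H$ also contains a triangle, and this triangle has three pendant edges.
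\item
If the lengths are $4$ and $4$, then $G$ contains two $4$-cycles and no triangle.
Then $H$ has no triangle either, and a triangle-free graph on four vertices contains at most one $4$-cycle.
\end{itemize}
Both cases contradict Lemma~\ref{lem:counts}.

Assume then that $n = 9$ and that the further vertex has degree $2$.
For any graph $K$,
\[
\sum_{uv \in E(K)} (d(u)-1)(d(v)-1) = \tfrac{1}{2} \hom(P_4,K) - \hom(P_3,K) + \tfrac{1}{2} \hom(K_2,K),
\]
so this sum is the same for $G$ and $H$.
The graph $G$ has nine edges, four of which meet the vertex of degree $4$, and its sum is $4 \cdot 3 + 5 = 17$.
The graph $H$ has only one vertex of even degree, so each of its edges contributes an even number.
This is again a contradiction.
\end{proof}

\begin{theorem}
\label{thm:main}
There exist two $n$-vertex graphs with the same $k$-deck and with maximum degrees $k$ and $k-1$ if and only if $n \geq f(k)$, where
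\[
f(1) = 2, \quad f(2) = 4, \quad f(3) = 5, \quad f(4) = 10, \qquad f(k) = 2^{k-1} \text{ for } k \geq 5.
\]
\end{theorem}

\begin{proof}
By Remark~\ref{rem:union}, isolated vertices may be added to both members of a pair, so only the value of $f(k)$ is in question.
The upper bounds are given by Examples~\ref{ex:small} and~\ref{ex:four}, Remark~\ref{rem:halves} and Proposition~\ref{prop:samedeck}.
The lower bound comes from Theorem~\ref{thm:lower} for $k \geq 5$ and from Proposition~\ref{prop:four} for $k = 4$, and it is trivial for $k = 1$.
For $k = 2$, both graphs have at least two edges, and one of them has maximum degree $1$, so $n \geq 4$.
For $k = 3$ and $n \leq 4$, Lemma~\ref{lem:difference} forces the degree lists $(3,1,1,1)$ and $(2,2,2,0)$.
The graphs are then $K_{1,3}$ and $C_3 \sqcup K_1$, and only the second contains a triangle.
\end{proof}

We can now say exactly when one vertex may be spared in Manvel's theorem.

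\begin{corollary}
\label{cor:Manvel}
Let $n > \Delta \geq 4$.
The degree list of every $n$-vertex graph of maximum degree $\Delta$ is determined by its $(\Delta+1)$-deck if and only if $n < 2^\Delta$.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:lower} and~\ref{thm:main} with $k = \Delta + 1$.
\end{proof}

\begin{corollary}
Let $n \geq k \geq 5$.
Among $n$-vertex graphs of maximum degree at most $k$ that share a $k$-deck, the greatest possible number of distinct degree lists is $\lfloor n/2^{k-1} \rfloor + 1$.
\end{corollary}

\begin{proof}
Let $q := \lfloor n/2^{k-1} \rfloor$.
By Lemma~\ref{lem:difference}, the degree list of such a graph is determined by the deck and by $a_k$, and two values of $a_k$ differ by at most $q$.
The graphs $jG_k \sqcup (q-j)H_k \sqcup (n - 2^{k-1}q)K_1$ with $0 \leq j \leq q$ attain the bound.
\end{proof}

\section{Further pairs with the same deck}
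\label{sec:further}

In this section $k \geq 3$ is fixed, $m := k-1$, and $D$ is large.
Implied constants depend only on $k$.
We show that the bound $f(k,D) \geq N(k,D)$ of Theorem~\ref{thm:lower} is asymptotically sharp.
The main ingredient is a pair of graphs, as small as their degrees allow, whose counts differ only for the star $K_{1,m}$.
It is obtained by removing the short cycles from a twisted cube and using all twists at the same time.

We need a finite group $T$ with involutions $t_1, \dots, t_m$ such that $t_{i_1} \cdots t_{i_\ell} \neq 1$ whenever $1 \leq \ell \leq k$ and consecutive indices are distinct.
The following construction is standard (see Biggs~\cite{Biggs}).
Let $W$ be the set of words over $\nset{m}$ of length at most $k$ in which consecutive letters are distinct.
Let $t_i$ exchange $w$ and $wi$ whenever both belong to $W$, and fix all other words.
These permutations, acting on the right, generate a suitable group, because $t_{i_1} \cdots t_{i_\ell}$ sends the empty word to $i_1 \cdots i_\ell$.

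\begin{definition}
Let $\mathcal{G}$ be the set of all tuples $\mathbf{g} = (g_1, \dots, g_m)$ in which $g_i$ is an even subset of $\nset{m} \setminus \{i\}$, possibly empty.
The graph $\Lambda$ has as vertices the triples $(X, \gamma, \mathbf{g})$ with $X \subseteq \nset{m}$, $\gamma \in T$ and $\mathbf{g} \in \mathcal{G}$.
For each $i \in X$, an edge with label $i$ joins $(X, \gamma, \mathbf{g})$ to $(X + g_i, \gamma t_i, \mathbf{g})$.
Let $A$ and $B$ be the subgraphs induced by the triples with $\card{X} \equiv m-1$ and $\card{X} \equiv m$, respectively.
Put $c := \card{T} \cdot \card{\mathcal{G}}$.
\end{definition}

\begin{remark}
As before, $\Lambda = A \sqcup B$, and the vertex $(X, \gamma, \mathbf{g})$ has degree $\card{X}$.
Each half has $2^{m-1}c$ vertices.
Consecutive edges of a cycle have distinct labels, so the choice of $T$ ensures that $\Lambda$ has no cycle of length at most $k$.
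\end{remark}

\begin{lemma}
\label{lem:onestar}
Let $F$ be connected with at most $k$ vertices.
Then $\sub(F,B) - \sub(F,A)$ equals $c$ if $F$ is the star $K_{1,m}$, and $0$ otherwise.
\end{lemma}

\begin{proof}
The claim for $K_{1,m}$ holds because $B$ has exactly $c$ vertices of degree $m$ and $A$ has none.
If $F$ contains a cycle, then both counts vanish.

Let $F$ be a tree other than $K_{1,m}$.
We first show that $\hom(F,A) = \hom(F,B)$.
Choose a root $r$, of degree at least $2$ if possible, and write $e < e'$ if the edge $e$ lies on the path from $r$ to the edge $e' \neq e$.
A homomorphism from $F$ to $\Lambda$ is specified by the image $(X, \gamma, \mathbf{g})$ of $r$ and a map $\lambda \colon E(F) \to \nset{m}$ satisfying
\begin{equation}
\label{eq:tree}
\lambda(e') \in X + \sum_{e < e'} g_{\lambda(e)} \qquad \text{for every } e' \in E(F).
\end{equation}
Fix $\lambda$ and $\gamma$.
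It suffices to pair off the solutions $(X, \mathbf{g})$ of~\eqref{eq:tree} so that the two sets $X$ in each pair have opposite parities.

If some $i$ is not a value of $\lambda$, replace $X$ by $X + \{i\}$.
Otherwise $F$ has exactly $m$ edges, $\lambda$ is a bijection, and $F$ is not a star.
There are then an edge $e$ at $r$, an edge $e' > e$, and a second edge $e''$ at $r$.
Replace $g_{\lambda(e)}$ by $g_{\lambda(e)} + \{\lambda(e'), \lambda(e'')\}$ and $X$ by $X + \{\lambda(e')\}$.
The new tuple still belongs to $\mathcal{G}$.
In the condition for $e'$ the two changes cancel, the condition for $e''$ does not involve $g_{\lambda(e)}$, and the other conditions concern other coordinates.
In both cases we have the required pairing.

Every proper quotient of $F$ is connected and has fewer than $k$ vertices, so it is not $K_{1,m}$.
Hence~\eqref{eq:quotients} and induction on the order of $F$ give $\sub(F,A) = \sub(F,B)$.
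\end{proof}

\begin{theorem}
\label{thm:gap}
For fixed $k \geq 3$ and $D \to \infty$,
\[
f(k,D) = 2^{k-2} \binom{D}{k-1} + O(D^{k-2}).
\]
\end{theorem}

\begin{proof}
For $0 \leq i \leq m$, we have
\[
\binom{D}{i} \binom{D-1-i}{m-i} = \binom{D}{m} \binom{m}{i} \frac{D-m}{D-i} \geq \binom{D}{m} \binom{m}{i} \Bigl( 1 - \frac{m}{D} \Bigr).
\]
Thus $N(k,D) \geq 2^{m-1} \binom{D}{m} - O(D^{m-1})$, and the lower bound follows from Theorem~\ref{thm:lower}.

For the upper bound, we start from Manvel's forests.
For $0 \leq j \leq m$, let $U_j$ be the disjoint union of $\binom{j}{i}$ copies of $K_{1,i}$ over all $i \equiv j$ with $0 \leq i \leq j$.
Let $V_j$ be the corresponding union over $i \not\equiv j$.
For a connected graph $F$ with at most $k$ vertices, $p_F(i) := \sub(F,K_{1,i})$ is one of the polynomials $i+1$, $i$, $\binom{i}{\ell}$ with $2 \leq \ell \leq m$, or $0$.
The number $\sub(F,U_j) - \sub(F,V_j)$ is the $j$-th forward difference of $p_F$ at $0$.
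By Newton's formula, the forests
\[
K_{1,D} \sqcup \bigsqcup_{j=0}^{m} \binom{D}{j} V_j
\qquad \text{and} \qquad
\bigsqcup_{j=0}^{m} \binom{D}{j} U_j
\]
contain the same number of copies of every such $F$.

Since $m \geq 2$, the difference $\sub(F,U_m) - \sub(F,V_m)$ is $1$ for $F = K_{1,m}$ and $0$ for all other $F$ under consideration.
Let $q := \lfloor \binom{D}{m} / c \rfloor$.
Replace $qc$ copies of $V_m$ in the first forest by $q$ copies of $A$, and $qc$ copies of $U_m$ in the second by $q$ copies of $B$.
By Lemma~\ref{lem:onestar}, the counts still agree, including the count of vertices.
The resulting graphs therefore have the same $k$-deck, and their maximum degrees are $D$ and $m$.
Fewer than $c$ copies of $U_m$ remain, so the common order is
\[
2^{m-1} qc + O(D^{m-1}) = 2^{m-1} \binom{D}{m} + O(D^{m-1}).
\qedhere
\]
\end{proof}

\begin{example}
For $k = 3$ the exact value is easily found.
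If $D \geq 4$, then the graphs
\[
K_{1,D} \sqcup \frac{D(D-3)}{2} K_2
\qquad \text{and} \qquad
C_{\binom{D}{2}} \sqcup \binom{D-1}{2} K_1
\]
both have $(D-1)^2$ vertices, $\binom{D}{2}$ edges, $\binom{D}{2}$ copies of $P_3$ and no triangle.
As $N(3,D) = (D-1)^2$, we conclude that $f(3,D) = (D-1)^2$.
For $D > k \geq 4$, we leave the exact value of $f(k,D)$ open.
\end{example}

\end{document}
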